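\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{nota}{Notation}

\begin{document}

\title{Fibered Knots of Translation Distance Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monodromy of a fibered knot in a closed orientable $3$-manifold $M$ moves the arcs and curves of a page by some minimal distance, which Schleimer conjectured to be bounded in terms of $M$, and by $2$ when $M=S^3$. We construct infinitely many fibered knots of distance exactly $3$ in $S^3$, and in every other $M$. Together with work of Cengiz this shows that the sharp bound for $S^3$ is $3$. Using his work and the disk sets of a Heegaard splitting, we also show that a bound exists for every $M$.
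\end{abstract}

\maketitle

\section{Introduction}

Every mapping class of a surface with one boundary component is the monodromy of a fibered knot in some $3$-manifold, but it is hard to say which ones occur in a given manifold. The familiar examples in $S^3$ all have simple dynamics in one respect: some arc of the page is hardly moved. For instance, if the last step in building the page is to plumb on a Hopf band, then the cocore of the band is disjoint from its image. It is natural to suspect that the ambient manifold always forces something of this kind.

To be precise, let $M$ be a closed, connected, orientable $3$-manifold and $K\subset M$ a fibered knot with page $F$ of positive genus and monodromy $\varphi$. The graph $AC(F)$ has a vertex for each isotopy class of essential arcs, with endpoints free to move in $\partial F$, and of essential non-peripheral simple closed curves. Edges join classes with disjoint representatives. Write $d$ for its metric and set
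$$\tau(\varphi)=\min_\gamma d(\gamma,\varphi\gamma),\qquad t(M)=\sup_{K\subset M}\tau(\varphi).$$
Using the graph of arcs alone gives a number $\tau_A(\varphi)\ge\tau(\varphi)$. Schleimer's conjecture, recorded by Thompson \cite{Thompson}, is that
\begin{equation}\label{conj}
t(M)<\infty\text{ for every }M,\qquad\text{and}\qquad t(S^3)=2.
\end{equation}
It has been studied both for $\tau_A$ and for $\tau$. Bachman and Schleimer \cite{BS} had bounded the translation distance of a closed surface bundle by means of essential surfaces and Heegaard surfaces. Stas \cite{Stas} obtained bounds for $\tau_A$ from essential surfaces with boundary. The strongest result we know is due to Cengiz \cite{Cengiz}. He proved that $t(S^3)\le3$, and he bounded $\tau$ for the knots of genus at least two in $M$ which do not induce a minimal genus Heegaard splitting.

Our approach has a loose parallel in work of Agol and Freedman \cite{AF}. They show that an embedding in $\R^4$ forces the two disk sets of a Heegaard decomposition to be close in a coarse metric on the curve complex. Their argument has two steps. First they slide along a height function until an essential curve collapses. Then they re-embed, keeping the curves so found and discarding all other knotting. In our setting the page coordinate serves as height function. Sliding along disks will give the missing upper bound. For the lower bound we prescribe the arcs which some $2$-spheres trace on the pages, and then use the freedom to re-embed in order to \emph{add} knotting away from those arcs. The ambient manifold cannot see the addition, while $AC(F)$ sees it so well that the prescribed arcs lie on a geodesic.

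The outcome is:

\vspace{.1in}
\noindent{\bf Theorem 3.1.} \emph{Let $M$ be a closed, connected, orientable $3$-manifold. For every sufficiently large $g$, and for every $g\ge24$ if $M=S^3$, there are infinitely many hyperbolic fibered knots of genus $g$ in $M$, with pairwise non-homeomorphic exteriors, whose monodromies satisfy
$$\tau(\varphi)=\tau_A(\varphi)=3.$$
Moreover $d(\gamma,\varphi^m\gamma)\ge3m$ for every vertex $\gamma$ and every $m\ge1$.}
\vspace{.1in}

So the conjecture is false in either reading, and $t(S^3)=3$. In Theorem \ref{thm:finite} we prove the first half of \eqref{conj}. That is a short step beyond Cengiz's theorem, and we take it only for $\tau$. We have not proved that $\tau_A$ is bounded in every $M$.

Two debts should be mentioned. The description of a surface by its arcs and saddles in the pages comes from Birman and Menasco \cite{BM} and Ito and Kawamuro \cite{IK}. Chains of large subsurface projections are a standard way to control distance; see for example \cite{CLM} and \cite{IJK}.

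\section{Ambient Spheres}

In this section we build an open book containing three $2$-spheres, each tiled as a cube, and use the spheres to produce many monodromies for $M$.

Choose an open book $(F_0,\varphi_0)$ for $M$ with connected binding \cite{Myers}. By summing with trefoils we may give $F_0$ any sufficiently large genus. If $M=S^3$, any genus $\ge0$ is possible.

Mark $24$ points $v_p$ on the unit circle in $\R^2$. Divide them into three \emph{blocks} of eight consecutive points, and label the points of each block $0,\dots,7$ in order. Let $Q$ be the disk of radius $2$ with $24$ small round holes, the $p$th hole being externally tangent to the unit disk at $v_p$. A straight chord joining two marked points is then a properly embedded arc in $Q$. Let $\delta_p\subset Q$ be the radial arc from the $p$th hole to the outer circle. For each $p$ attach a band to $Q$, orientably, with its feet at the two ends of $\delta_p$. Finally take the boundary sum with $F_0$ along an unused arc of the outer circle. The resulting surface $F$ has connected boundary and genus $24+\mathrm{genus}(F_0)$.

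\begin{nota}
The closed curve $l_p$ is the union of $\delta_p$ and the core of its band. The curve $k_p\subset Q$ is parallel and very close to the boundary of the $p$th hole, so that it crosses each chord ending at $v_p$ once and misses all other chords. For a chord $e$, the curve $b_e\subset Q$ is the frontier of a thin neighborhood of the union of $e$ and the two holes which $e$ joins. $T_c$ is the right-handed Dehn twist about $c$.
\end{nota}

Define three systems of twelve disjoint chords by taking, in each block,
\begin{equation}\label{chords}
\begin{aligned}
A_1&:\quad 01,\ 23,\ 45,\ 67,\\
A_2&:\quad 03,\ 12,\ 47,\ 56,\\
A_3&:\quad 07,\ 16,\ 25,\ 34.
\end{aligned}
\end{equation}
These are the three classes of parallel edges of a cube. Each marked point lies on exactly one chord of each system, and no chord belongs to two systems. Subscripts $i$ are read modulo $3$.

Call $01,12,\dots,67$ the \emph{short} chords of a block. Each of them belongs to exactly one $A_i$. Let $u_i$ be the product of the twists $T_{b_e}$ over the short chords $e\subset A_i$ of all three blocks. In the case of $u_1$, multiply also by all the $T_{l_p}$ and by $\varphi_0$, in any order. Then $u_i$ is supported away from $\partial F\cup A_i$.

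Let $N$ be the closed manifold with open book $(F,u_1u_2u_3)$. We assemble it from three pieces $F\times[i,i+1]$. The point $(x,i)$ at the bottom of each piece is glued to the point $(u_i(x),i)$ at the top of the preceding one, and the circle over each point of $\partial F$ is collapsed to a point of the binding.

\begin{lemma}\label{lem:spheres}
$N\cong M\,\#\,3(S^1\times S^2)$. It contains disjoint embedded $2$-spheres $S_1,S_2,S_3$ such that $S_j$ meets each page near time $i$ in the four chords of $A_i$ belonging to block $j$.
\end{lemma}

\begin{proof}
Recall how a Hopf band is deplumbed \cite{Stallings}. Suppose that $T_c$ is one factor in a factorization of a monodromy, and that a properly embedded arc crosses $c$ once and misses the supports of the other factors. Then cutting the page along the arc and deleting that factor does not change the $3$-manifold.

Apply this first to the cocores of the $24$ bands. This removes the bands and the twists $T_{l_p}$. Next, in each block, apply it to $\delta_7,\delta_6,\dots,\delta_1$ in that order. When its turn comes, $\delta_r$ meets just one of the remaining twist curves, the one about the chord from $r-1$ to $r$, and crosses it once. What is left is the boundary sum of $(F_0,\varphi_0)$ with three annuli having trivial monodromy. This gives the first statement.

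For the spheres we describe a movie in each block. Suppose a convex quadrilateral with marked vertices has two opposite sides among the current chords, and misses the other current chords. Then a saddle move inside it replaces those two sides by the other two, keeping the endpoints fixed. We perform such moves across
\begin{align*}
&0123,\text{ then }4567,&&\text{between times $1$ and $2$},\\
&0347,\text{ then }1256,&&\text{between times $2$ and $3$},\\
&0167,\text{ then }2345,&&\text{between times $3$ and $4$}.
\end{align*}
In these six moves the other two current chords of the block are, respectively,
$$\{45,67\},\ \{03,12\},\ \{12,56\},\ \{07,34\},\ \{25,34\},\ \{01,67\}.$$
In each case they miss the quadrilateral. Different blocks have disjoint convex hulls, so their movies do not interfere. The movie in $F\times[i,i+1]$ carries $A_i$ to $A_{i+1}$. Since $u_i$ is the identity near $A_i$, the movies close up to three disjoint surfaces $S_j\subset N$, each crossing the binding in eight points. The pages at integer times divide $S_j$ into six disks, one for each saddle, with twelve edges and eight vertices. So $S_j$, which is connected, is a sphere.
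\end{proof}

The next lemma is our re-embedding step. It is a form of the light bulb trick, and it places no restriction on how the curves $c_i$ wander between the chords.

\begin{lemma}\label{lem:reembed}
For $i=1,2,3$ let $c_i\subset F$ be any simple closed curve meeting $A_i$ transversely in a single point, which lies in block $i$. Then
$$\varphi=(T_{c_1}u_1)(T_{c_2}u_2)(T_{c_3}u_3)$$
is the monodromy of a fibered knot in $M$ with page $F$.
\end{lemma}

\begin{proof}
Place $c_i$ in a page of $N$ just before time $i$. The manifold with open book $(F,\varphi)$ is obtained from $N$ by integral surgery on the link $c_1\cup c_2\cup c_3$. The knot $c_i$ crosses $S_i$ once and misses the other two spheres. So the sets $S_i\cup c_i$ have disjoint regular neighborhoods, each a once-punctured $S^1\times S^2$ in which $c_i$ is $S^1\times\mathrm{pt}$. This exhibits $N$ as $N'\,\#\,3(S^1\times S^2)$. Every integral surgery on $S^1\times\mathrm{pt}\subset S^1\times S^2$ yields $S^3$, so the surgered manifold is $N'$. By Lemma \ref{lem:spheres} and the uniqueness of prime decompositions \cite{Milnor}, $N'\cong M$.
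\end{proof}

Let $W_i\subset F$ be the complement of a thin open regular neighborhood of $\partial F\cup A_i$. It contains the support of $u_i$. It is connected, because the chords of $A_i$ join the holes in pairs and so do not separate $Q$. It has positive genus, because it contains the curves $b_e$ and $l_p$, which cross once when $e\subset A_i$ ends at $v_p$. The complement of $W_i$ is connected and contains $\partial F$ and essential arcs. It follows that every component of $\partial W_i$ is a vertex of $AC(F)$.

We say that an arc, curve or multicurve \emph{cuts} a subsurface if it cannot be isotoped off it. Two subsurfaces \emph{overlap} if the boundary of each cuts the other. Let $h_i$ be the curve $k_p$ at the point $0$ of block $i$.

\begin{lemma}\label{lem:fill}
Every vertex of $AC(F)$ cuts $W_i$ or $W_{i+1}$. In particular, $W_i$ and $W_{i+1}$ overlap.
\end{lemma}

\begin{proof}
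Collapse $\partial F$ to a base point, obtaining a closed surface $\widehat F$. Each vertex $\gamma$ becomes a simple closed curve in $\widehat F$ which bounds no disk, and so is not null-homotopic. Recording signed crossings with the disjoint curves $k_p$ defines a homomorphism $\rho$ from $\pi_1(\widehat F)$ to the free group on letters $z_p$. It takes the chord from $v_p$ to $v_q$ to $z_pz_q^{-1}$.

If $\gamma$ does not cut $W_i$, it can be isotoped into a regular neighborhood of $\partial F\cup A_i$. In $\widehat F$ it is then freely homotopic to a nonempty cyclically reduced word in the chords of $A_i$. The image of this word under $\rho$ is
\begin{equation}\label{word}
(z_{p_1}z_{q_1}^{-1})(z_{p_2}z_{q_2}^{-1})\cdots(z_{p_s}z_{q_s}^{-1}).
\end{equation}
Only one chord of $A_i$ ends at each marked point, so a cancellation in \eqref{word} could come only from a chord followed by its reverse. Hence \eqref{word} is cyclically reduced, and is determined by $\gamma$ up to rotation and inversion. Each of its subwords of the form $z_pz_q^{-1}$ names a chord of $A_i$. Since $A_i$ and $A_{i+1}$ have no chord in common, the same cannot hold for $A_{i+1}$. So $\gamma$ cuts $W_{i+1}$.

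For the last statement, apply this to components of $\partial W_i$ and $\partial W_{i+1}$.
\end{proof}

\begin{lemma}\label{lem:overlap}
$W_i$ and $T_{h_i}(W_i)$ overlap.
\end{lemma}

\begin{proof}
We must show that $T(\partial W_i)$ cuts $W_i$ for both $T=T_{h_i}$ and $T=T_{h_i}^{-1}$. If it did not, $W_i$ could be isotoped either into $T(W_i)$ or off it.

Write $h_i=k_p$, and let $e\subset A_i$ be the chord ending at $v_p$. The curve $l_p\subset W_i$ misses $e$, and $h_i$ crosses each of $l_p$ and $e$ once. So $l_p$ has algebraic intersection number $\pm1$ with the arc $T(e)$, which misses $T(W_i)$. This excludes the first possibility. Now take a different chord $e'\subset A_i$, with an endpoint $v_q$. Then $l_q\subset W_i$ crosses $b_{e'}=T(b_{e'})\subset T(W_i)$ exactly once, which excludes the second.
\end{proof}

\section{Two Translation Estimates}

We use subsurface projections. Doubling $F$ along its boundary turns arcs into curves, so the usual statements about curves apply to all vertices of $AC(F)$. Let $Z$ be a connected subsurface of the interior of $F$, with essential boundary and positive genus. If $a$ and $b$ are vertices or multicurves which cut $Z$, write $d_Z(a,b)$ for the diameter of the union of their projections to the curve graph of $Z$. This satisfies the triangle inequality, is natural under homeomorphisms, and is bounded above in terms of the intersection number $i(a,b)$. There is a constant $B$, depending at most on $F$, for which the following hold.
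\begin{itemize}
\item[(P1)] If $a$ and $b$ are disjoint and cut $Z$, then $d_Z(a,b)\le B$ \cite[\textsection2]{MM2}.
\item[(P2)] If $Z$ and $Z'$ overlap and $\gamma$ cuts both, then $d_Z(\gamma,\partial Z')\le B$ or $d_{Z'}(\gamma,\partial Z)\le B$. This is Behrstock's inequality \cite{Behrstock}; see \cite{Mangahas} for this form.
\item[(P3)] If $\psi$ is supported in $Z$ and pseudo-Anosov there, and $a$ and $b$ cut $Z$, then $d_Z(a,\psi^nb)\to\infty$ as $n\to\infty$ \cite[Proposition 4.6]{MM1}.
\end{itemize}

\begin{proof}[Proof of Theorem 3.1]
Choose $\psi_i$ supported in $W_i$ and pseudo-Anosov there. For a large integer $n$ put
$$c_i=\psi_i^n(h_i),\qquad f_i=T_{c_i}u_i=\psi_i^nT_{h_i}\psi_i^{-n}u_i,\qquad\varphi=f_1f_2f_3.$$
Since $\psi_i$ is the identity near $A_i$, the curve $c_i$ meets $A_i$ in the same single point as $h_i$. By Lemma \ref{lem:reembed}, $\varphi$ is the monodromy of a fibered knot $K_n\subset M$ of genus $24+\mathrm{genus}(F_0)$.

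\begin{nota}
For $k\in\Z$ define $w_k$ by $w_1=\mathrm{id}$ and $w_{k+1}=w_kf_k$, so that $w_{k+3}=\varphi w_k$. Set
$$Z_{2k}=w_k(W_k),\qquad Z_{2k+1}=w_{k+1}(W_k),$$
and abbreviate $d_{Z_j}$ to $d_j$. Thus $\varphi(Z_j)=Z_{j+6}$.
\end{nota}

We start with the upper bound. Let $\alpha_k$ be the chord of $A_k$ ending at the point $5$ of the first block. By \eqref{chords} it does not end at a point $0$, so it misses $c_k$ and is fixed by $f_k$. The chords $\alpha_k$ and $\alpha_{k+1}$ share only an endpoint and can be made disjoint. Therefore $w_k(\alpha_k)=w_{k+1}(\alpha_k)$ can be made disjoint from $w_{k+1}(\alpha_{k+1})$. Three such steps lead from $\alpha_1$ to $w_4(\alpha_4)=\varphi(\alpha_1)$, so $\tau_A(\varphi)\le3$.

For the lower bound we examine the chain $(Z_j)$. The pair $(Z_{2k},Z_{2k+1})$ is the image of $(W_k,T_{h_k}W_k)$ under $w_k\psi_k^n$. The pair $(Z_{2k+1},Z_{2k+2})$ is the image of $(W_k,W_{k+1})$ under $w_{k+1}$. By Lemmas \ref{lem:fill} and \ref{lem:overlap}, consecutive subsurfaces overlap, and for odd $j$ every vertex cuts $Z_j$ or $Z_{j+1}$. Since $u_k$ and $\psi_k$ preserve $W_k$, we also have
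\begin{align*}
d_{2k}(\partial Z_{2k-1},\partial Z_{2k+1})
&=d_{W_k}\big(\partial W_{k-1},\ \psi_k^nT_{h_k}\partial W_k\big),\\
d_{2k+1}(\partial Z_{2k},\partial Z_{2k+2})
&=d_{W_k}\big(\psi_k^nT_{h_k}^{-1}\partial W_k,\ u_k\partial W_{k+1}\big).
\end{align*}
These numbers depend on $k$ only modulo $3$. Let $R$ be the least of the six. By (P3), $R\to\infty$ with $n$, and we take $n$ large enough that
\begin{equation}\label{large}
d_j(\partial Z_{j-1},\partial Z_{j+1})\ge R>3B\qquad\text{for all }j.
\end{equation}

Let $L_j$ be the set of vertices $\gamma$ which cut $Z_j$ and satisfy $d_j(\gamma,\partial Z_{j-1})\le B$. There are two useful ways for a vertex to belong to $L_{j+1}$.
\begin{itemize}
\item[(a)] If $\gamma$ cuts $Z_j$ and $d_j(\gamma,\partial Z_{j+1})>B$, then $\gamma\in L_{j+1}$. Indeed, by (P1), $\gamma$ crosses $\partial Z_{j+1}$ essentially. So it cuts $Z_{j+1}$, and (P2) applies.
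\item[(b)] If $j$ is odd and $\gamma$ does not cut $Z_j$, then $\gamma\in L_{j+1}$. Indeed, $\gamma$ cuts $Z_{j+1}$ and is disjoint from $\partial Z_j$, so (P1) applies.
\end{itemize}

Suppose that $\gamma\in L_j$ and $d(\gamma,\gamma')\le1$. If $\gamma'$ cuts $Z_j$, then by (P1) and \eqref{large},
$$d_j(\gamma',\partial Z_{j+1})\ge R-2B>B,$$
so $\gamma'\in L_{j+1}$ by (a). Taking $\gamma'=\gamma$ shows that $L_j\subset L_{j+1}$. When $j$ is odd, (b) gives $\gamma'\in L_{j+1}$ even if $\gamma'$ does not cut $Z_j$. Hence
\begin{equation}\label{step}
\gamma\in L_{2k}\ \text{ and }\ d(\gamma,\gamma')\le1\quad\Longrightarrow\quad\gamma'\in L_{2k+2}.
\end{equation}

The set $L_0$ contains the components of $\partial Z_{-1}$, by (b), and omits those of $\partial Z_0$. As $AC(F)$ is connected, \eqref{step} shows that each vertex lies in $L_{2k}$ for all large $k$, and does not lie in it for $k$ very negative. So we may define
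$$\lambda(\gamma)=\min\{k:\gamma\in L_{2k}\}.$$
By \eqref{step}, $\lambda$ changes by at most one along an edge. Since $\varphi(L_j)=L_{j+6}$, we have $\lambda(\varphi\gamma)=\lambda(\gamma)+3$. Therefore
$$d(\gamma,\varphi^m\gamma)\ge3m,$$
and so $3\le\tau(\varphi)\le\tau_A(\varphi)\le3$. No positive power of $\varphi$ fixes a curve, so $\varphi$ is pseudo-Anosov and $K_n$ is hyperbolic.

It remains to tell the knots apart. Given a vertex $\gamma$, let $j=2\lambda(\gamma)+1$. Then $\gamma\in L_j$ and $\varphi\gamma\notin L_{j+1}$. By (b), $\varphi\gamma$ cuts $Z_j$, and by (a), $d_j(\varphi\gamma,\partial Z_{j+1})\le B$. Thus $d_j(\gamma,\varphi\gamma)\ge R-2B$. It follows that $\min_\gamma i(\gamma,\varphi\gamma)$, which is an invariant of the fibration, tends to infinity with $n$. A finite volume hyperbolic $3$-manifold has, up to isotopy, only finitely many fibrations whose fiber has a given Euler characteristic \cite{Thurston}. So the exteriors of the $K_n$ fall into infinitely many homeomorphism types.
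\end{proof}

We turn to the first half of \eqref{conj}. Two pages of a fibered knot form a surface $\Sigma$ which splits $M$ into handlebodies $X=F\times[0,\frac12]$ and $Y=F\times[\frac12,1]$. This is the Heegaard splitting \emph{induced} by the knot. We quote the following from Cengiz \cite{Cengiz}, for fibered knots of genus at least two.
\begin{itemize}
\item[(C1)] If $M=S^3$, then $\tau(\varphi)\le3$.
\item[(C2)] There is a number $\kappa$, depending only on the Heegaard genus of $M$, such that if $\tau(\varphi)>\kappa$ then the induced Heegaard surface has minimal genus, and is the only one of minimal genus up to isotopy.
\end{itemize}

\setcounter{theorem}{1}
\begin{theorem}\label{thm:finite}
$t(M)<\infty$ for every closed, connected, orientable $3$-manifold $M$.
\end{theorem}

\begin{proof}
Let $D(X)$ and $D(Y)$ be the sets of essential simple closed curves on $\Sigma$ which bound disks in $X$ and in $Y$. We claim that
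\begin{equation}\label{disks}
\tau_A(\varphi)\le i(x,y)+4\qquad\text{for all }x\in D(X),\ y\in D(Y).
\end{equation}
Put $x$, $y$ and $K$ pairwise in minimal position on $\Sigma$. By Lemma \ref{lem:disk} in the Appendix, $x$ contains essential arcs $x_0$ and $x_{1/2}$, in the pages indicated, whose projections to $F$ can be made disjoint. Likewise $y$ contains arcs $y_{1/2}$ and $y_1$. Seen in the page $F\times0$, the last of these is $\varphi(y_1)$. Arcs which cross $r$ times are at distance at most $r+1$ in the arc graph, by the usual surgery argument, and
$$i(\varphi(y_1),x_0)+i(x_{1/2},y_{1/2})\le i(x,y).$$
So the route $\varphi(y_1),\,x_0,\,x_{1/2},\,y_{1/2},\,y_1$ proves \eqref{disks}.

Now fix a minimal genus Heegaard splitting of $M$. If its genus is positive, let $\iota$ be the least intersection number between its two disk sets, and otherwise put $\iota=0$. By (C2) and \eqref{disks}, every fibered knot of genus at least two in $M$ has $\tau(\varphi)\le\max\{\kappa,\iota+4\}$.

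For a knot of genus one, $\tau(\varphi)$ depends only on the conjugacy class of $\varphi_*\in SL_2(\Z)$. If the trace is $\pm2$, then $\varphi$ fixes a curve and $\tau(\varphi)=0$. Otherwise $H_1(M)=\mathrm{coker}(\varphi_*-1)$ has order $|2-\mathrm{tr}\,\varphi_*|$, which leaves at most two values for the trace. Each trace other than $\pm2$ is taken by only finitely many conjugacy classes in $SL_2(\Z)$. So $\tau$ is bounded here as well.
\end{proof}

The fibered knots of genus one in $S^3$ are the trefoils and the figure eight knot. These are Hopf plumbings, so they have $\tau\le1$. Combining this with (C1) and the two theorems gives the corrected form of \eqref{conj}:

\begin{theorem}
$3\le t(M)<\infty$ for every closed, connected, orientable $3$-manifold $M$, and $t(S^3)=3$.\qed
\end{theorem}

Restricting to positive monodromies would not save the value $2$. When $F_0$ is a disk, our $\varphi$ is a product of $48$ right-handed Dehn twists. The genus $24$ comes from using three cubes of eight vertices each, and we have not tried to lower it.

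\section{Appendix}

The following fact about disks in a product is known, with a larger constant, from Masur and Schleimer \cite[\textsection12]{MS}. We include a proof by sliding along the height function.

\begin{lemma}\label{lem:disk}
Let $F$ be a compact orientable surface of positive genus with connected boundary. Let $x$ be an essential simple closed curve on $\partial(F\times[0,1])$ which bounds a disk in $F\times[0,1]$ and is in minimal position with respect to $\partial F\times\{0,1\}$. Then $x$ contains essential arcs of $F\times0$ and of $F\times1$ whose projections to $F$ can be isotoped to be disjoint.
\end{lemma}

\begin{proof}
The surfaces $F\times0$ and $F\times1$ are $\pi_1$-injective, so $x$ crosses the annulus $\partial F\times[0,1]$. By minimality it meets $F\times0$ and $F\times1$ in essential arcs, which we call the bottom and top arcs. Without changing their isotopy classes we may assume that $x$ crosses the annulus vertically. Choose a properly embedded disk $E$ bounded by $x$, vertical near its boundary, such that the height function on its interior is Morse with distinct critical values.

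The space of components of level sets of $E$ is a finite graph. It is a tree, because $E$ is simply connected. Let $\Gamma$ be a component of the subgraph consisting of those level components which meet $\partial E$. A generic point of $\Gamma$ is an arc in a level $F\times s$, and the leaves of $\Gamma$ are top and bottom arcs.

The other vertices of $\Gamma$ contain saddles, and are of two kinds. In the first kind, two of the four prongs at the saddle close up to a loop. The vertex then has one edge above it and one below. The loop lies in $E$, so it is null-homotopic in $F$. Hence the arcs above and below are homotopic rel endpoints in $F$, and so isotopic. In the second kind, all four prongs run to $\partial E$ and form an embedded cross in a level. This vertex has two edges above it and two below. The four corresponding arcs are isotopic in $F$ to the four sides of a regular neighborhood of the cross, so they can be made disjoint.

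If $\Gamma$ has no vertex of the second kind, it is a monotone path from a bottom arc to a top arc, and these arcs are isotopic. Otherwise take an outermost vertex of the second kind, so that at least three of its four branches contain no other such vertex. These branches are monotone, and the isotopy class of the arc is constant along each. At least one of them rises to a top arc and at least one descends to a bottom arc. These are the required arcs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} I. Agol and M. Freedman, \emph{Embedding Heegaard decompositions}, arXiv preprint, June 2019.

\bibitem{BS} D. Bachman and S. Schleimer, \emph{Surface bundles versus Heegaard splittings}, Comm. Anal. Geom. \textbf{13} (2005).

\bibitem{Behrstock} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006).

\bibitem{BM} J. Birman and W. Menasco, \emph{Studying links via closed braids IV: composite links and split links}, Invent. Math. \textbf{102} (1990).

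\bibitem{Cengiz} M. Cengiz, \emph{Heegaard genus and complexity of fibered knots}, J. Topol. \textbf{15} (2022).

\bibitem{CLM} M. Clay, C. Leininger and J. Mangahas, \emph{The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. \textbf{6} (2012).

\bibitem{IJK} A. Ido, Y. Jang and T. Kobayashi, \emph{Heegaard splittings of distance exactly $n$}, Algebr. Geom. Topol. \textbf{14} (2014).

\bibitem{IK} T. Ito and K. Kawamuro, \emph{Open book foliation}, Geom. Topol. \textbf{18} (2014).

\bibitem{Mangahas} J. Mangahas, \emph{Uniform uniform exponential growth of subgroups of the mapping class group}, Geom. Funct. Anal. \textbf{19} (2010).

\bibitem{MM1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: hyperbolicity}, Invent. Math. \textbf{138} (1999).

\bibitem{MM2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000).

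\bibitem{MS} H. Masur and S. Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. \textbf{26} (2013).

\bibitem{Milnor} J. Milnor, \emph{A unique decomposition theorem for $3$-manifolds}, Amer. J. Math. \textbf{84} (1962).

\bibitem{Myers} R. Myers, \emph{Open book decompositions of $3$-manifolds}, Proc. Amer. Math. Soc. \textbf{72} (1978).

\bibitem{Stallings} J. Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math. Soc., 1978.

\bibitem{Stas} A. Stas, \emph{Translation distance and fibered $3$-manifolds}, Ph.D. thesis, City University of New York.

\bibitem{Thompson} A. Thompson, \emph{Dehn surgery on complicated fibered knots in the $3$-sphere}, arXiv preprint, 2016.

\bibitem{Thurston} W. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no. 339.

\end{thebibliography}

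\end{document}
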